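# Drifting Bragg peaks and non-universal growth exponents in the N-component model of self-assembled fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, with proofs, the late stage of a zero-temperature quench in the large-$N$ Ginzburg-Landau model of oil-water-surfactant mixtures, for non conserved (NCOP, $p=0$) and conserved (COP, $p=2$) order parameter. The coupling $w$ between the amplitude and the gradient of the field changes the known scaling laws. At the tricritical point the growth exponent is $\min\{1/(4+p),(2-\kappa)/4\}$ for $\kappa=w^2|r|/g^2<2$. Growth is logarithmic at $\kappa=2$ and stops for $\kappa>2$. In the structured phase the peak approaches its final position $k_*$ as $t^{-\lambda}$, with an explicit exponent that takes every value in $(0,1)$. For $\lambda<1/2$ the form $t^{1/2}f(|k-k_*|t^{1/2})$ fails: the structure factor at $k_*$ decays as a stretched exponential, and the autocorrelation shows sub-aging.

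---

A surfactant added to oil and water makes interfaces cheap, and the mixture can then organize into patterns with a wavelength of their own. That wavelength depends on how far the two liquids have separated. After a quench, the fluid must therefore adjust the period of the pattern while it builds up the amplitude.

Marini Bettolo Marconi and Corberi [1] studied this relaxation in a large-$N$ version of the Gompper-Schick model [2]. By asymptotic matching they found Coniglio-Zannetti multiscaling [3] for the unstructured COP system and ordinary scaling with $z=4$ for NCOP at the tricritical point. In the structured phase they obtained the form $t^{1/2}f(|k-k_*|t^{1/2})$ for both dynamics, with a shift of the peak of order $\ln t/t$ for COP. A longer study of the same model [4] is known to us only through its abstract. Later solutions for Lifshitz points and modulated phases [5–7] concern models without the amplitude-gradient coupling.

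In this Letter we solve the equations of [1] without assuming any asymptotic form. We confirm the results for the unstructured region. The tricritical and structured scaling laws turn out to hold only in part of the parameter space, and we find that part and the laws that hold outside it.

The hamiltonian is

$$H=\int d^dx\Big[\tfrac12(\nabla^2\boldsymbol\phi)^2+\tfrac b2(\nabla\boldsymbol\phi)^2+\tfrac w{2N}\boldsymbol\phi^2(\nabla\boldsymbol\phi)^2+\tfrac r2\boldsymbol\phi^2+\tfrac g{4N}(\boldsymbol\phi^2)^2\Big].$$

We take $g,w>0$, $r<0$ and $d\ge2$, with a finite momentum cutoff $\Lambda$ such that $U=\Lambda^2\ge|b|$. Put $u=k^2$, $\nu=p/2$ and $a=d/2$. The momentum measure is $d\rho=Ku^{a-1}du$ on $[0,U]$, with $K$ a constant. Time is measured in units of $1/2\Gamma$, where $\Gamma$ is the kinetic coefficient.

At $N=\infty$ and final temperature $T_f=0$, the structure factor that evolves from the uncorrelated state $C=\Delta>0$ is given by [1]

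$$C=\Delta e^{-u^\nu(tu^2+Bu+Q)},\qquad \dot B=b+wS_0,\qquad \dot Q=r+gS_0+wS_2, \tag{1}$$

where $S_{2i}=\int u^iC\,d\rho$ and $B(0)=Q(0)=0$. All our results concern (1). We write $k_m(t)$ for the position of the maximum of $C$, and $\bar u=S_2/S_0$. The sign $\sim$ means that the ratio tends to one.

The possible final states follow from the energy

$$E=\tfrac12\big(S_4+bS_2+rS_0+wS_0S_2+\tfrac g2S_0^2\big).$$

For a state concentrated on a single shell $u$, the optimal weight is

$$\sigma(u)=-\frac{u^2+bu+r}{g+2wu}.$$

The resulting energy has $u$-derivative $\sigma P/[2(g+2wu)]$, where $P(u)=(g+2wu)(2u+b+w\sigma(u))$. We extend $P$ to negative arguments by

$$P(m)=3wn^2+wbn+2gm+g(b-b_L),\qquad n=\max(m,0),\qquad b_L=rw/g. \tag{2}$$

For $b<b_L$, $P$ has exactly one zero, which is positive. For $b>b_L$ it has the negative zero $-(b-b_L)/2$. Positive zeros can occur at $b\ge b_L$ only if

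$$\kappa=w^2|r|/g^2$$

exceeds 2. The tricritical point of [1] is $b=b_L$.

If $u\ge\max(0,-b/2)$, then $P(u)\ge wu^2-wr>0$. Positive zeros therefore lie below $-b/2$, where $\sigma>0$. When the largest zero is positive and simple we call it $u_*=k_*^2$, and we set

$$\sigma_*=\sigma(u_*),\qquad g_*=g+2wu_*,\qquad \lambda=\frac{P'(u_*)}{2g_*}=1-\frac{w^2\sigma_*}{2g_*}\in(0,1). \tag{3}$$

We first show that every quench ends in one of these states. Define

$$m=-B/2t,\qquad n=\max(m,0),\qquad A=tn^2-Q,\qquad J=S_2-nS_0 .$$

**(I)** *For both dynamics and every $\Delta$, $m(t)$ converges to a zero $m_\infty$ of $P$. The measure $C\,d\rho$ converges to a point mass of weight $\sigma(n_\infty)>0$ at $n_\infty=\max(m_\infty,0)$.*

From (1), $\dot E=-\frac12\int u^\nu(u^2+\dot Bu+\dot Q)^2C\,d\rho\le0$. Since $E\ge gS_0^2/4-O(S_0)$, the weight $S_0$ is bounded in time, uniformly for $\Delta\le1$. Hence the solution is global and $m$ is bounded. Also $m\le-b/2$, so that $n\le U/2$ and $n(n+b)\le0$.

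In the new variables,

$$C=\Delta\exp\{u^\nu[A-t(u-n)^2-2t(n-m)u]\}, \tag{4}$$

$$t\dot m=-m-\tfrac12(b+wS_0),\qquad \dot A=-(n^2+bn+r)-(g+2wn)S_0-wJ. \tag{5}$$

Let $Y(m)=gm+wn^2$, which is strictly increasing, and let $y=Y(m)-wA/2t$. The terms in $S_0$ cancel in the derivative of $y$, leaving the exact equation

$$t\dot y=-\tfrac12P(m)+\tfrac w2\,(wJ+A/t). \tag{6}$$

Equation (6) plays the role of the canonical equation for a moving Dirac mass in selection models [8]. Three estimates control its last term.

First, $A\to\infty$. Fix any $M$. At late times with $A\le M$, (4) gives $S_0,S_2=o(1)$, and then (5) gives $\dot A\ge|r|/2$.

Second, $A=o(t)$. On $[n+\epsilon/2,n+\epsilon]$ the square bracket in (4) is at least $A-M\epsilon t$, with $M$ independent of the small number $\epsilon$. If $A\ge2M\epsilon t$ at arbitrarily large times, $S_0$ would be unbounded.

Third, it follows that $C\le\Delta e^{-u^\nu\epsilon^2t/2}$ for $|u-n|\ge\epsilon$ at late times. Thus $\int|u-n|C\,d\rho\to0$, and $J\to0$.

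Define $R$ by $R(Y(m))=P(m)/2$. Then (6) reads $dy/d\ln t=-R(y)+o(1)$. At late times $y$ can cross a level where $R\ne0$ in one direction only. Since $y$ is bounded and $R$ has finitely many zeros, $y$ converges, and its limit must be a zero of $R$. So $m\to m_\infty$.

Finally, the monotone quantity

$$2E=(n_\infty^2+bn_\infty+r)S_0+\tfrac12(g+2wn_\infty)S_0^2+o(1)$$

converges. The limit points of $S_0$ thus form a connected set with at most two elements, so $S_0$ converges. Since $A=o(t)$, (5) forces its limit to be $\sigma(n_\infty)$. This proves (I).

We also need estimates of the peak that remain uniform as it approaches the origin. For NCOP with $m\ge0$, (4) is a Gaussian in $u$ centred at $m$. The bound on $S_0$ gives $A=O(\ln t)$, and up to an exponentially small effect of the cutoff,

$$\bar u-m=t^{-1/2}j(t^{1/2}m),\qquad j(x)=\langle s\rangle-x. \tag{7}$$

The average has weight $s^{a-1}e^{-(s-x)^2}$ on $s>0$. Integration by parts gives $j=\frac{a-1}2\langle1/s\rangle$ for $a>1$, and $j=e^{-x^2}/(2\int_0^\infty e^{-(s-x)^2}ds)$ for $a=1$. Hence $j$ is positive and $O(1/x)$ at infinity. It is also decreasing, because $d\langle1/s\rangle/dx=2\,\mathrm{Cov}(1/s,s)<0$.

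For COP the exponent in (4) is a cubic whose slope at $u=n$ is $A>0$. It has a local maximum at some $v>n$, with $A\ge3t(v-n)^2$, so $v-n\to0$. Set

$$h=v-m>0,\quad X=u/v,\quad L=2tv^2h,\quad \Omega=tv^3,\quad W=L+\Omega .$$

Expanding the cubic about $v$ gives exactly

$$\ln(C/\Delta)=L-(X-1)^2(L+\Omega X). \tag{8}$$

In particular $k_m^2=v$. Since $S_0\le\Delta e^L\int e^{-tu(u-v)^2}d\rho=o(e^L)$, (I) implies $L\to\infty$.

For $X\ge1/2$, (8) equals $L-W(X-1)^2-\Omega(X-1)^3$ and is at most $L-W(X-1)^2/2$. As $\Omega\le W$, Laplace's method applies uniformly. This range is asymptotically Gaussian in $W^{1/2}(X-1)$, and the mean of $X-1$ on it is $O(1/W)$. Its weight is $\sim K\Delta v^ae^L(\pi/W)^{1/2}$, so $v^ae^L=O(W^{1/2})$.

The range $X<1/2$ has weight $O(1/W)$. Indeed, if $\Omega\ge16L$, then (8) is at most $-\Omega X/8$ there, and the weight is $O(\Omega^{-a})$. Otherwise $W<17L$ and (8) is at most $3L/4$, so the weight is $O(W^{1/2}e^{-L/4})$. Therefore

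$$\bar u=v\,[1+O(1/W)],\qquad L=-a\ln v+\tfrac12\ln W+O(1)=O(\ln t). \tag{9}$$

The last bound uses $W=O(t)$ and $tv^2\to\infty$.

In the unstructured case, $m_\infty=-b_r/2$ with $b_r=b-b_L>0$, and $S_0\to|r|/g$. For NCOP, normalizing (4) gives

$$C=\frac{|r|}g(4\pi b_rt)^{d/2}\big[e^{-b_rtk^2}+o(1)\big].$$

For COP, $L\sim b_rtv^2$ and $\Omega/L\to0$. By (9), $v=t^{-1/2+o(1)}$ and $L\sim\frac d4\ln t$. Hence $k_m^4\sim d\ln t/(4b_rt)$, and

$$\frac{\ln C(\xi k_m,t)}{\ln t}\to\frac d4\big[1-(1-\xi^2)^2\big].$$

These are the laws of [1,3].

The quench to the tricritical point behaves differently. Define

$$\kappa_c=1,\quad \ell=t^{-1/2}\quad\text{(NCOP)};\qquad \kappa_c=\tfrac43,\quad \ell=\Big(\frac{d\ln t}{12t}\Big)^{1/3}\quad\text{(COP)}.$$

**(II)** *Let $b=b_L$. The following hold for every $\Delta$.*

*(a) Let $\kappa<\kappa_c$. For NCOP,*

$$C=\mathrm{const}\cdot t^{d/4}\big[e^{-(k^2t^{1/2}-x_\kappa)^2}+o(1)\big],$$

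*where $x_\kappa$ is the unique root of $\kappa j(x)=(1-\kappa)x$. For COP,*

$$k_m^6\sim\frac{d\ln t}{(12-9\kappa)t},\qquad \frac{\ln C(\xi k_m,t)}{\ln t}\to\frac d6\Big[1-(1-\xi^2)^2\Big(1+\frac{2\xi^2}{4-3\kappa}\Big)\Big]. \tag{10}$$

*(b) If $\kappa=\kappa_c$, then $k_m=t^{-1/(4+p)+o(1)}$, but $k_m^2/\ell\to\infty$.*

*(c) If $\kappa_c<\kappa<2$, then $k_m\sim\mathrm{const}\cdot t^{-(2-\kappa)/4}$, with a positive constant.*

*(d) If $\kappa=2$, then $k_m^2\sim2g/(3w\ln t)$.*

*(e) If $\kappa>2$, then $k_m^2\to u_*=(\kappa-2)g/3w$.*

The NCOP form in (a) is the one found in [1]. The COP function obtained there for $w=0$ is the $\kappa\to0$ limit of (10).

To prove (II), note that $w\dot Q-g\dot B=w^2S_2$ at $b=b_L$. Thus

$$y=\frac w2n^2+\frac{w^2}{2t}\int_0^tS_2\,dt'>0 .$$

Since $A>0$ at late times, $m>0$ too. For $m\ge0$ we have $P=3wm^2+(2-\kappa)gm$. By (I), either $m\to0$, or $\kappa>2$ and (e) holds. Suppose from now on that $m\to0$, so that $w^2S_0/g\to\kappa$.

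For COP, let $j(x)$ denote the positive root of $j\,(x+j)^2=1$. It too decreases to zero. We claim that for both dynamics

$$\bar u-m=\ell\,[\,j(m/\ell)+o(1)],\qquad A/t=o(\ell). \tag{11}$$

For NCOP this follows from (7) and $A=O(\ln t)$.

For COP, $h^3\le L/2t$ gives $h=O(\ell)$. Hence $A/t=h(3v-m)=o(\ell)$, and by (9), $\bar u-v=O(1/tv^2)=O(h/L)=o(\ell)$. It remains to show that $h/\ell-j(m/\ell)\to0$. Along times with $m/\ell\to\infty$ both terms vanish, because $h\le L/2tm^2$. Along times with $m/\ell$ bounded, $v=O(\ell)$ and $\Omega\ge L/2\to\infty$. Then $v=t^{-1/3+o(1)}$, and (9) gives $L\sim\frac d6\ln t=2t\ell^3$. This means $(h/\ell)(m/\ell+h/\ell)^2\to1$, which proves the claim.

Put $\zeta=y/g=m+wm^2/g+o(\ell)$. Equations (6) and (11) give

$$t\dot\zeta=-\Big(1-\frac\kappa2\Big)m-\frac{3w}{2g}m^2+\frac\kappa2\,\ell\,j(m/\ell)+o(\ell). \tag{12}$$

Now $t\dot\ell/\ell\to-1/(2+\nu)$ and $\kappa_c=2-2/(2+\nu)$. The positive variable $x=\zeta/\ell$ satisfies $m/\ell=x+o(1+x)$, and so

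$$t\dot x=\tfrac12\big[(\kappa-\kappa_c)x+\kappa j(x)\big]+o(1+x). \tag{13}$$

If $\kappa<\kappa_c$, the bracket is strictly decreasing, positive at zero, and negative of order $x$ at infinity. Hence $x$ converges to its unique root. For NCOP, (4) then gives (a). For COP the root has $h/v\to1-3\kappa/4$, so $\Omega/L\to2/(4-3\kappa)$. Inserting this and $L\sim\frac d6\ln t$ in (8) gives (10).

If $\kappa\ge\kappa_c$, the bracket is bounded below by a positive constant on each bounded interval. Hence $x\to\infty$, and then $t\dot x/x\to(\kappa-\kappa_c)/2$. It follows that

$$k_m^2\sim m\sim\zeta=t^{-(1-\kappa/2)+o(1)} .$$

This gives (b). For $\kappa>2$ it contradicts $m\to0$, which proves (e).

For $\kappa_c<\kappa<2$, (12) gives $t\dot\zeta/\zeta=-(1-\kappa/2)+O(\zeta+\ell/\zeta)$. The error decays as a power of $t$ and is integrable against $dt/t$, which proves (c). For $\kappa=2$ we have $\ell=o(\zeta^2)$, so $d(1/\zeta)/d\ln t\to3w/2g$. This proves (d).

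We now turn to the structured phase.

**(III)** *If $m_\infty>0$, then $k_m^2=m+O(\ln t/t)$ and, uniformly in $k$,*

$$C=\mathrm{const}\cdot t^{1/2}\big\{\exp[-m_\infty^\nu t\,(k^2-m(t))^2]+o(1)\big\}. \tag{14}$$

*If $m_\infty=u_*$, as is always the case for $b<b_L$, there is a constant $c=c(\Delta)$ such that*

$$k_m^2(t)=u_*+[c+o(1)]\,t^{-\lambda}. \tag{15}$$

*When $c=0$, $m-u_*=O(\ln t/t)$. For both dynamics, whenever $u_*$ exists, every sufficiently small $\Delta$ gives $m_\infty=u_*$ and $c>0$. For NCOP, at most one value of $\Delta$ gives $c=0$.*

The Gaussian (14) about the moving centre $-B/2t$ agrees with the saddle point of [1]. The motion of that centre is the new result.

For NCOP, (14) follows by normalizing (4), and (7) gives $J=O(1/t)$. For COP, $h=L/2tv^2=O(\ln t/t)$ and $W\sim tm_\infty^3$, so (14) follows from (8) and (9). In both cases $J$ and $A/t$ are $O(\ln t/t)$, and $C\,d\rho$ approaches the Gaussian also in $L^1$.

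Let $m_\infty=u_*$ and $\eta=y-Y(u_*)$. By (3), $R'(Y(u_*))=\lambda$, so (6) becomes

$$t\dot\eta=-\lambda\eta+O(\eta^2)+O(\ln t/t),\qquad \eta\to0. \tag{16}$$

This first gives $\eta=O(t^{-\lambda+\epsilon})$ for every $\epsilon>0$. Since $\lambda<1$, the derivative of $t^\lambda\eta$ is then integrable. Calling the limit $g_*c$, we obtain (15).

If $c=0$, integrate that derivative from infinity. A bound $\eta=O(t^{-\alpha})$ with $2\alpha>\lambda$ improves to $O(t^{-2\alpha}+\ln t/t)$. Finitely many steps give $O(\ln t/t)$.

Next we show that $c>0$ for small $\Delta$, using a barrier for $\eta$. Below, constants are independent of $\Delta$.

Whenever $A\le0$ we have $C\le\Delta$, so (5) gives $\dot A\ge|r|-O(\Delta)>0$. As $A(0)=0$, it follows that $A>0$ for all $t>0$. Moreover $P'-2Y'$ equals $w(2m+b)$ for $m>0$ and vanishes for $m<0$. Hence $R'\le1$ on the whole range $m\le-b/2$. Thus $R(Y(m))\le R(y)+wA/2t$, and (6) yields

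$$t\dot y\ge-R(y)+w^2J/2. \tag{17}$$

We need a lower bound for $J$ at times when $m>u_*$. Pair the points $u=m\pm z$ for $0<z<m$, which is allowed because $2m\le U$. The density of $\rho$ is at least as large at $m+z$ as at $m-z$. For NCOP this gives $J\ge0$.

For COP the pairs with $z\le z_0=(A/t)^{1/2}$ contribute non-negatively, so

$$J\ge-O(\Delta)\int_{z_0<z<m}z\,e^{-(m-z)\,t\,(z^2-z_0^2)}\,dz .$$

If $z_0\le m/2$, splitting at $z=3m/4$ shows that the integral is $O(1/t)$. If $z_0>m/2$, then $C\ge\Delta e^{3tm^3/16}$ on $[m,5m/4]$. The bound on $S_0$ then forces $t=O(\ln(1/\Delta))$, while the integral is $O(1)$. In every case,

$$tJ\ge-O(\Delta\ln(1/\Delta)). \tag{18}$$

At $\Delta=0$ one has $m=-b/2$ and $A=(b^2/4-r)t$. Using $P(u_*)=0$, this gives $\eta=\frac w2(u_*+b/2)^2>0$. Choose $\lambda<\lambda_1<\lambda_2<1$. Then choose $\epsilon>0$ below this value of $\eta$, and so small that $R(Y(u_*)+\eta')\le\lambda_1\eta'$ for $0\le\eta'\le\epsilon$. By continuity, $\eta(1)>\epsilon$ for small $\Delta$.

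Suppose that $\eta=\epsilon t^{-\lambda_2}$ for a first time $t>1$. At that time $m>u_*$, so (17) and (18) give, for small $\Delta$,

$$t\dot\eta\ge-\lambda_1\epsilon t^{-\lambda_2}-O(\Delta\ln(1/\Delta))/t>-\lambda_2\epsilon t^{-\lambda_2}.$$

This is impossible at a first contact. Therefore $\eta>\epsilon t^{-\lambda_2}$ and $m>u_*$ for all $t\ge1$. By (I), $m_\infty=u_*$. The same lower bound excludes $c<0$, and it excludes $c=0$, which would require $\eta=O(\ln t/t)$.

It remains to show that for NCOP two values $\Delta_1<\Delta_2$ cannot both give $c=0$. Suppose they do, and write $\ln(C_2/C_1)=\gamma-\beta u$. Then $\beta=B_2-B_1=O(\ln t)$, with $\beta(0)=0$ and $\gamma(0)>0$. With $\bar C=\int_0^1C_1^{1-\theta}C_2^\theta\,d\theta$, we have $C_2-C_1=(\gamma-\beta u)\bar C$, and

$$\dot\beta=w\int(\gamma-\beta u)\bar C\,d\rho,\qquad \dot\gamma=-\int(g+wu)(\gamma-\beta u)\bar C\,d\rho .$$

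This linear system has positive off-diagonal coefficients, so $\beta,\gamma>0$ for $t>0$.

Each $C_1^{1-\theta}C_2^\theta$ is a Gaussian centred at $u_*+O(\ln t/t)$, with the same width and asymptotic height as $C_1$. The moments $M_i=\int(u-u_*)^i\bar C\,d\rho$ therefore obey

$$M_0\to\sigma_*,\qquad M_1=O(\ln t/t),\qquad M_2\sim\sigma_*/2t .$$

Put $\chi=\gamma-u_*\beta$ and $Z=(g+wu_*)\beta+w\gamma=g_*\beta+w\chi$. Positivity gives $\beta,|\chi|=O(Z)$, and

$$\dot Z=w^2(\beta M_2-\chi M_1),\qquad \frac d{dt}\frac\chi Z=-g_*M_0\frac\chi Z+O(\ln t/t).$$

Hence $\chi/Z=O(\ln t/t)$, $\beta\sim Z/g_*$, and $t\dot Z/Z\to w^2\sigma_*/2g_*=1-\lambda$. So $\beta=t^{1-\lambda+o(1)}$, contradicting $\beta=O(\ln t)$. This completes the proof of (III).

The peak (14) has width of order $t^{-1/2}$ and lies a distance of order $|c|t^{-\lambda}$ from its final position. Consequently *the form $t^{1/2}f(|k-k_*|t^{1/2})$ holds if and only if $\lambda>1/2$ or $c=0$.* For $\lambda<1/2$ and $c\neq0$, (4) gives

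$$\ln C(k_*,t)\sim-u_*^\nu c^2\,t^{1-2\lambda}. \tag{19}$$

The intensity at the final Bragg wavevector thus tends to zero, although the peak converges to that wavevector. For any $c\ne0$, the drift also dominates the $\ln t/t$ shift found in [1].

To locate this regime, put $\mu=-wb/g$, so that $b<b_L$ reads $\mu>\kappa$. Solving (2),

$$\lambda=\frac{3\sqrt D}{2(1+\mu+\sqrt D)},\qquad D=\mu^2+8\mu+4-12\kappa .$$

Thus $\lambda<1/2$ exactly when $\mu^2+10\mu+5<16\kappa$. This is an open part of the region $b<b_L$, present for every $1<\kappa<5$. For example, $g=w=1$, $r=-2$, $b=-2.1$ give $u_*=0.2$, $\sigma_*=1.7$ and $\lambda=11/28$. Since $\lambda\to1$ as $w\to0$, and $\lambda\to0$ as $\mu\downarrow\kappa=2$, every value in $(0,1)$ occurs.

The drift also governs aging. At $T_f=0$ each Fourier mode is its initial value times a positive deterministic factor. The autocorrelation is therefore $G(t,s)=\int[C(u,t)C(u,s)]^{1/2}d\rho$. This overlap is continuous in $L^1$, so for $t\ge s\to\infty$ the Gaussian form (14) gives

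$$G(t,s)=\sigma_*\Big(\frac{2\sqrt{ts}}{t+s}\Big)^{1/2}\exp\Big[-\frac{u_*^\nu\,ts\,(m(t)-m(s))^2}{2(t+s)}\Big]+o(1).$$

For $\lambda\ge1/2$ this tends to a function of $t/s$, which is simple aging.

For $\lambda<1/2$ and $c\ne0$, take $t=s+\theta s^{1/2+\lambda}$ with $\theta>0$ fixed. Integrating (16) from $s$ to $t$, and using $Y(m)=y+O(\ln t/t)$, we find $m(t)-m(s)\sim-\lambda c\theta s^{-1/2}$. Hence

$$G(s+\theta s^{1/2+\lambda},s)\to\sigma_*\exp\big[-u_*^\nu(\lambda c\theta)^2/4\big]. \tag{20}$$

The system loses its memory in a time $s^{1/2+\lambda}$, much shorter than its age. Berthier [9] found logarithmic sub-aging, caused by the conservation law, in the ordinary large-$N$ model. Here it is a power law with a continuously varying exponent, and it occurs with or without conservation.

Some questions remain open within (1). We have given no rate of convergence to the smaller positive zero of $P$, or to a double zero; these exist only for $\kappa>2$ and $b>b_L$. For COP we have proved $c\ne0$ only for small $\Delta$.

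We make no claim for finite $N$, where multiscaling is expected to disappear [10], or for $T_f>0$. For $\lambda<1/2$, (4) shows that the mode at the peak at time $t$ has grown by a factor $\exp(\mathrm{const}\cdot t^{1-2\lambda})$ since time $t/2$. This suggests, though we have not proved it, that weak noise intervenes after a time of order $[\ln(1/T_f)]^{1/(1-2\lambda)}$, long before the relaxation time $T_f^{-2}$ estimated in [1].

---

[1] U. Marini Bettolo Marconi and F. Corberi, Europhys. Lett. **30**, 349 (1995); cond-mat/9505041.

[2] G. Gompper and M. Schick, Phys. Rev. Lett. **65**, 1116 (1990).

[3] A. Coniglio and M. Zannetti, Europhys. Lett. **10**, 575 (1989).

[4] University of Camerino publication repository, record 11581/241950.

[5] A. Basu and J. K. Bhattacharjee, cond-mat/0312116.

[6] R. Mulet and D. A. Stariolo, cond-mat/0607185.

[7] M. Tarzia and A. Coniglio, cond-mat/0701561.

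[8] A. Lorz, S. Mirrahimi and B. Perthame, arXiv:1011.1768.

[9] L. Berthier, cond-mat/0003122.

[10] A. J. Bray and K. Humayun, Phys. Rev. Lett. **68**, 1559 (1992).
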